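\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\def\P{{\mathbb P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mor}{\mathscr{M}or}
\numberwithin{equation}{section}

\title{Comparison theorem and projective bundle theorem in morphic
cohomology of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the morphic cohomology of any normal quasi-projective
variety of dimension $n$ is isomorphic to its integral singular
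cohomology in every weight greater than $n$. We establish the
projective bundle theorem in all weights, for all vector bundles over
such varieties. The Mayer-Vietoris sequence therefore exists in
weights greater than $n$, and we show that it fails in general in
each of the weights $1,\dots,n-1$.
\end{abstract}

\section{Introduction}
Segal discovered that the space of holomorphic maps from a compact
Riemann surface to a projective space approximates the space of
continuous maps as the degree grows (see \cite{Seg}). After Lawson
identified the cycle groups of projective spaces with products of
Eilenberg-MacLane spaces \cite{L}, Friedlander and Lawson \cite{FL1}
used morphisms from a variety $X$ to Chow varieties to define the
morphic cohomology groups $L^tH^k(X)$. Regarding a morphism as a
continuous map gives a homomorphism $\Phi$ to singular cohomology.

The definition allows singular varieties, but the main theorems of
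the subject do not, because they rest on duality with Lawson homology
\cite{FL2, F1}. For smooth $X$, duality shows that $\Phi$ is bijective
when $t\geq \dim X$, and it yields a Mayer-Vietoris sequence and a
projective bundle theorem. For singular varieties much less is known.
Weight one was studied in \cite{FL1}. Teh \cite{T} obtained a
projective bundle theorem for trivial bundles over normal varieties.
He left the case of general bundles open, and named the missing
Mayer-Vietoris sequence as the difficulty. Friedlander \cite{F2} and
Roig-Maranges \cite{RM} secure that sequence by passing to sheafified
theories, which agree with morphic cohomology on smooth varieties.

In this paper we work with the original groups. Our main result is
that for every normal quasi-projective variety $X$ of dimension $n$,
$$\Phi: L^tH^k(X)\overset{\cong}{\longrightarrow} H^k(X;\Z)
\qquad \mbox{for all } t>n \mbox{ and all } k\in\Z.$$
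In other words, whatever the singularities of $X$, the space of
algebraic cocycles of weight $t>n$ has the weak homotopy type of the
space of all continuous maps from $X$ to $K(\Z,2t)$. We also settle
the two problems raised in \cite{T}. The projective bundle theorem
holds for all vector bundles, and the Mayer-Vietoris sequence is false
already for a normal projective surface. The nearest statement we
know for singular varieties is Blanc's identification of Bott-inverted
semi-topological $K$-theory with topological $K$-theory \cite{B}. It
concerns nonconnective $K$-theory, for which descent is available.

In Section 2 we describe morphic cohomology in a way which keeps track
of supports. In Section 3 we prove the projective bundle theorem; only
pencils of divisors are needed. Section 4 contains the main tool. Near
a finite set of points, cocycles of weight one are as flexible as
continuous maps, and we extend this to products of such cocycles and
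to finite sets which vary in a semi-algebraic family.

In Section 5 we apply this tool twice. First, $n$ divisors cut the
support of a cocycle down to a finite set, which shows that the
$s$-operation is bijective in weights greater than $n$. Second, a
power of $s$ is an integral of cocycles supported at single points,
which identifies the stable groups. This second step is in the spirit
of the scanning method of \cite{Seg}. In Section 6 we treat the
Mayer-Vietoris sequence. The weight $t=n$ remains undecided for
singular varieties, both for $\Phi$ and for Mayer-Vietoris, and we
prove nothing about $K$-equivalence, the other subject of \cite{T}.

\section{Morphic cohomology groups}
\subsection{Cocycles and supports}
Varieties are irreducible, defined over $\C$, and carry the analytic
topology. Throughout, $X$ is normal and quasi-projective of dimension
$n$. For $C$ projective, let $\Mor(X,C)_D$ be the set of morphisms
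whose graphs have degree at most $D$ in fixed projective embeddings,
with the compact-open topology. The colimit $\Mor(X,C)$ of these
spaces has the topology of convergence with bounded degree
\cite{FL2, F1}.

If $M$ is a monoid of morphisms to a Chow monoid, we write $M^+$ for
the levelwise group completion of its singular complex. This is a
simplicial abelian group, which we also regard as a chain complex. It
is weakly equivalent to the telescope of the translations of $M$ by
any sequence which visits every component infinitely often
\cite[Appendix Q]{FM}. A continuous map $T\rightarrow M$ gives a chain
map $C_*(T)\rightarrow M^+$. A continuous biadditive pairing of
monoids gives a pairing of complexes by the shuffle product.

\begin{definition}
Let $V$ be a vector space of dimension greater than $t$ with a marked
vector $z\neq 0$, and let $\mathscr{C}^t(V)$ be the Chow monoid of
effective cycles of codimension $t$ in $\P(V)$. An effective cocycle
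of weight $t$ on $X$ is a morphism $\alpha:X\rightarrow
\mathscr{C}^t(V)$. Its \emph{support} is the set of $x$ such that
$\alpha(x)$ passes through $[z]$. Put
$\cZ^t(X)=\Mor(X,\mathscr{C}^t(V))^+$. For a subset $A\subset X$, let
$\cZ^t(X)^A$ be the group completion of the submonoid of cocycles
whose support misses $A$. Define
$$\cZ^t(X)_A:=\cZ^t(X)/\cZ^t(X)^A,\qquad Z^t(X):=\cZ^t(X)_X,\qquad
L^tH^k(X):=H_{2t-k}(Z^t(X)).$$
\end{definition}

The linear flow from $[z]$ to a complementary hyperplane deforms the
monoid of cocycles with empty support onto the monoid of cocycles with
values in that hyperplane. So for $\dim V=t+1$ this is the definition
of \cite{FL1, F1}. By the suspension theorem (\cite{FL1},
\cite[Proposition 3.7]{F1}), taking the join with a point does not
change these groups, and so we omit $V$ from the notation. We set
$L^tH^k=0$ for $t<0$. We recall three structures from \cite{FL1, FW}.

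\begin{enumerate}
\item The join $\alpha\#\alpha'$ takes values in $\P(V\oplus V')$,
marked by $(z,z')$. Its support is the intersection of the supports of
$\alpha$ and $\alpha'$. The join makes $L^*H^*(X)$ a graded
commutative ring.

\item In weight one we always use $\P^1$ with marked point $0$. The
fundamental cycle of $\P^1$, viewed as a family of constant cocycles,
is a $2$-cycle $s\in\cZ^1(pt)$, and $L^*H^*(pt)=\Z[s]$. The evaluation
pairing $Z^t(X)\otimes C_*(X)\rightarrow Z^t(pt)\simeq\Z[2t]$ defines
the ring homomorphism $\Phi$, and $\Phi(s)=1$.

\item A cocycle $X\rightarrow SP^e(\P^1)=\P^e$ is a form
$a_0+a_1u+\cdots+a_eu^e$ whose coefficients are sections of a line
bundle $L$ without common zero. Its support is $\{a_0=0\}$ and its
class is $c_1(L)$. The homomorphism $c_1:Pic(X)\rightarrow L^1H^2(X)$
is surjective, and $\Phi\circ c_1$ is the usual Chern class.
\end{enumerate}

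\subsection{Families of zero-cycles}
Let $Y_t=(\P^1)^t$. Its projections are cocycles $h_1,\dots,h_t$ of
weight one. Write $SP(Y)=\coprod_dSP^d(Y)$ and
$Z(X,Y)=\Mor(X,SP(Y))^+$. For $\alpha:X\rightarrow SP(Y)$ and a
cocycle $c$ on $Y$, put
$$\alpha^*c(x)=\sum_{q\in\alpha(x)}c(q),$$
the points being counted with multiplicity. Taking
$c=h_1\#\cdots\#h_t$ we get a homomorphism
$$\kappa:H_j(Z(X,Y_t))\rightarrow L^tH^{2t-j}(X).$$
Let $\infty_i:Y_t\rightarrow Y_t$ replace the $i$-th coordinate by
$\infty$, and let $e_t=\prod_i(1-\infty_i)$. This is an idempotent
operator on $Z(X,Y_t)$.

\begin{lemma}\label{kappa}
For $t\geq 1$, $\kappa$ maps the image of $e_t$ isomorphically onto
$L^tH^*(X)$.
\end{lemma}

\begin{proof}
Let $Y, Y'$ be products of projective spaces. An element of
$H_0(Z(Y,Y'))$ gives by composition a map $H_*(Z(X,Y))\rightarrow
H_*(Z(X,Y'))$. The duality theorem for smooth projective varieties
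\cite{FL2} identifies $H_0(Z(Y,Y'))$ with the group of cycles of
dimension $\dim Y$ on $Y\times Y'$ modulo algebraic equivalence. Here
this is the group of graded homomorphisms $H_*(Y)\rightarrow H_*(Y')$.

In particular the inclusion $i:\P^{t-1}\rightarrow\P^t$ has a left
inverse, so $L^tH^*(X)$ is the cokernel of $i$ in $H_*(Z(X,\P^t))$.
Represent $h_1\cdots h_t$ by $\mu\in H_0(Z(Y_t,\P^t))$. Then $\mu$
induces $\kappa$ and is bijective on $H_{2t}$. Let $\nu\in
H_0(Z(\P^t,Y_t))$ be inverse to $\mu$ on $H_{2t}$ and zero in other
degrees. Then $\nu i=0$, $\nu\mu=e_t$, $e_t\nu=\nu$, and $1-\mu\nu$
factors through $i$. Hence $\nu$ induces the inverse.
\end{proof}

\begin{lemma}\label{semialgebraic}
The space $\Mor(X,C)_D$ is homeomorphic to a semi-algebraic set, in
such a way that the evaluation map $\Mor(X,C)_D\times X\rightarrow C$
is semi-algebraic.
\end{lemma}

\begin{proof}
Let $S$ be the set of effective $n$-cycles of degree at most $D$ on
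$\overline{X}\times C$ which have exactly one point over each $x\in
X$. It is a semi-algebraic subset of a Chow variety. Since $X$ is
normal, each such cycle defines a morphism, and we get a surjection
$q:S\rightarrow\Mor(X,C)_D$. When cycles converge, their underlying
sets converge in the Hausdorff metric. It follows that $q$ is
continuous. It also follows that if $q(\Gamma_i)\rightarrow f$, then
every limit of the $\Gamma_i$ in the Chow variety lies in $S$ and maps
to $f$. So $q$ is proper. A proper semi-algebraic equivalence relation
has a semi-algebraic quotient with proper quotient map \cite[Chapter
10]{vdD}, and this quotient has the required properties.
\end{proof}

For a semi-algebraic set $T$, we take $C_*(T)$ to be the complex of
continuous semi-algebraic singular simplices. By triangulation and
simplicial approximation, it computes singular homology, and every map
from a sphere to $T$ is homotopic to a semi-algebraic one. So the
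telescope shows that each element of $H_j(Z(X,Y))$ has the form
$\alpha_*\gamma$, where $\alpha:S^j\rightarrow\Mor(X,SP(Y))$ is
semi-algebraic and $\gamma$ generates the reduced group
$\widetilde{H}_j(S^j)$.

\section{Projective bundle theorem}
Let $E$ be a vector bundle of rank $r+1$ on $X$, let
$\pi:P(E)\rightarrow X$ be the bundle of lines in $E$, and put
$\xi=c_1(\cO(1))$.

Suppose that $a$ is a morphism from a smooth projective variety $F$ to
a Chow variety of $j$-cycles and that $B$ is an effective $i$-cycle on
$F$. The cycles $a(v)$, $v\in B$, sweep out an $(i+j)$-cycle $a(B)$,
the push-forward of the graph of $a$ over $B$. The pairing
$(a,B)\mapsto a(B)$ is biadditive, continuous and algebraic (see
\cite{FL1, FW}). Since $\pi$ is Zariski locally trivial, we may apply
it fibre by fibre. The formula $\pi_*\alpha(x)=\alpha(\pi^{-1}(x))$
preserves cocycles with empty support and gives the Gysin map
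$$\pi_*:L^tH^k(P(E))\rightarrow L^{t-r}H^{k-2r}(X).$$
Already on cycles, $\pi_*$ commutes with base change and satisfies
$\pi_*(\pi^*a\cdot\alpha)=a\cdot\pi_*\alpha$.

\begin{lemma}\label{divisor}
Let $E'\subset E$ be a subbundle of rank $r\geq1$, and let
$\pi':H=P(E')\rightarrow X$ be the projection. Then for all $\alpha\in
L^*H^*(P(E))$,
$$\pi_*(\alpha\cdot c_1(\cO(H)))=\pi'_*(\alpha|_H).$$
\end{lemma}

\begin{proof}
Let $b$ be a section of a line bundle on $P(E)\times\P^1$ which
vanishes identically on no fibre $\pi^{-1}(x)\times\P^1$. For an
effective cocycle $\alpha$, let $\langle b,\alpha\rangle(x)$ be the
cycle swept out by $\alpha(v)\#u$ as $(v,u)$ runs over the divisor of
$b$ in this fibre. This operation preserves cocycles with empty
support and is continuous in $b$, and $\langle bb',\alpha\rangle
=\langle b,\alpha\rangle+\langle b',\alpha\rangle$. If $b$ is a form
defining a cocycle of weight one on $P(E)$, then $\langle
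b,\alpha\rangle=\pi_*(\alpha\#b)$. If $\eta$ is the equation of $H$,
then $\langle\eta,\alpha\rangle$ is the double suspension of
$\pi'_*(\alpha|_H)$.

Choose a line bundle $L$ such that $L$ and $L(H)$ are globally
generated. Represent $c_1(L)$ and $c_1(L(H))$ by forms $a$ and $a'$ of
the same degree, and put
$$b_\lambda=(1-\lambda)a'+\lambda\eta a,\qquad 0\leq\lambda\leq1.$$
For $\lambda<1$, $b_\lambda$ restricts to $(1-\lambda)a'$ on
$H\times\P^1$, so it vanishes identically on no fibre. The same is
true of $b_1=\eta a$. Hence $\langle a',-\rangle$ is homotopic to
$\langle\eta,-\rangle+\langle a,-\rangle$, which is the assertion.
\end{proof}

\begin{theorem}\label{bundle}
For any vector bundle $E$ of rank $r+1$ over a normal quasi-projective
variety $X$ and all $t,k$, the map
$$\Psi:\bigoplus_{i=0}^rL^{t-i}H^{k-2i}(X)\rightarrow L^tH^k(P(E)),
\qquad (a_i)\mapsto\sum_i\pi^*a_i\cdot\xi^i$$
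is an isomorphism.
\end{theorem}

\begin{proof}
We have $\pi_*\xi^i=0$ for $i<r$. Also $\pi_*\xi^r=1$ in
$L^0H^0(X)=\Z$, as one sees by applying Lemma \ref{divisor} repeatedly
on one fibre. Put $\Theta(\alpha)=(\pi_*(\alpha\xi^{r-i}))_{0\leq
i\leq r}$. Then $\Theta\Psi$ is triangular with identities on the
diagonal, so it is bijective. In particular, pull-back to a projective
bundle is always injective. It remains to show that $\Theta$ is
injective.

Let $Fl\rightarrow X$ be the bundle of complete flags
$\Lambda_0\subset\cdots\subset\Lambda_r=E$, where $\Lambda_j$ has rank
$j+1$. The line $\Lambda_0$ defines a map $g:Fl\rightarrow P(E)$. It
is a tower of projective bundles, so $g^*$ is injective. Over $Fl$ we
have the chain
$$Fl=P(\Lambda_0)\subset P(\Lambda_1)\subset\cdots\subset
P(\Lambda_r)=Fl\times_XP(E),$$
in which $P(\Lambda_{j-1})$ is a divisor of class
$\xi+c_1(\Lambda_j/\Lambda_{j-1})$ in $P(\Lambda_j)$. Applying Lemma
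\ref{divisor} $r$ times gives
$$g^*\alpha=pr_{1*}\Big(pr_2^*\alpha\cdot\prod_{j=1}^r
\big(\xi+c_1(\Lambda_j/\Lambda_{j-1})\big)\Big).$$
By base change and the projection formula, the right side is a
combination, with coefficients in $L^*H^*(Fl)$, of the pull-backs of
$\pi_*(\alpha\xi^i)$ for $0\leq i\leq r$. So $\Theta(\alpha)=0$
implies $g^*\alpha=0$, and hence $\alpha=0$.
\end{proof}

\section{Complexes with supports}
In this section $Y$ is a projective variety with a fixed metric.

\begin{definition}
A \emph{complex with supports} on $Y$ is a chain complex $K$, bounded
below, together with subcomplexes $K^A$ for all compact $A\subset Y$,
such that
\begin{enumerate}
\item $K^\emptyset=K$, and $K^A\supset K^{A'}$ if $A\subset A'$;
\item each element of $K^A$ lies in $K^{A'}$ for some compact
neighborhood $A'$ of $A$.
\end{enumerate}
We write $K_A=K/K^A$. Maps are required to preserve the subcomplexes.
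We call $K$ \emph{free} if it has a basis, with a closed set
$|b|\subset Y$ attached to each basis element $b$, such that $K^A$ is
spanned by those $b$ with $|b|\cap A=\emptyset$.
\end{definition}

If $Y$ is normal, $\cZ^t(Y)$ is a complex with supports. We regard
$\Z[2]$ as free, with $|1|=Y$. The tensor product of free complexes is
free, with $|b\otimes b'|=|b|\cap|b'|$. A free complex is pulled back
along a morphism $p$ by replacing $|b|$ with $p^{-1}|b|$.

\subsection{Finite sets}
\begin{lemma}\label{weightone}
Suppose that $Y$ is normal and $H^1(Y,\cO_Y)=0$. For every $y\in Y$,
the map $s:\Z[2]\rightarrow\cZ^1(Y)_y$ is a quasi-isomorphism. For
every finite set $F\subset Y$, so is
$\cZ^1(Y)_F\rightarrow\bigoplus_{y\in F}\cZ^1(Y)_y$.
\end{lemma}

\begin{proof}
Since $Pic(Y)$ is discrete, the components of $M=\Mor(Y,SP(\P^1))$ are
the nonempty Zariski open sets $M_{e,L}\subset\P(H^0(L)^{e+1})$ of
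tuples without common zero. The complement of $M_{e,L}$ has
codimension at least $e+1-\dim Y$. Let $M^F\subset M$ be the submonoid
where $a_0$ has no zero on $F$. It meets each $M_{e,L}$ in a nonempty
Zariski open set $M^F_{e,L}$. So we may form the telescopes of $M$ and
$M^F$ with the same sequence of translations.

Far enough along the telescope, $H^0(L)\rightarrow\bigoplus_{y\in
F}L_y$ is surjective. Pull the pair $(M_{e,L},M^F_{e,L})$ back to the
vector space $H^0(L)^{e+1}$. Since the tuples with a common zero have
large codimension, for fixed $i$ and large $e$ we find that evaluation
of $a_0$ gives
$$\pi_i(M_{e,L},M^F_{e,L})\cong\pi_i(\C^F,(\C^*)^F).$$
This is $\Z^F$ for $i=2$ and is trivial otherwise. Translation by an
element of $M^F$ multiplies the values of $a_0$ by nonzero constants,
so it preserves the identification. Thus $\cZ^1(Y)_F$ has homology
$\Z^F$, concentrated in degree two and given by winding numbers at the
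points of $F$. All winding numbers of $s$ are $1$.
\end{proof}

For $Y$ as in the lemma, $U\mapsto\cZ^1(Y)^U$ is a complex of
presheaves on the poset of all open subsets of $Y$, the empty set
included. Choose a surjective quasi-isomorphism onto it from a
nonnegatively graded complex of free presheaves. Let $R(Y)$ be the
value of this resolution on $\emptyset$. Each generator $b$ is
attached to an open set $U_b$, and we put $|b|=Y-U_b$. This makes
$R(Y)$ a free complex with supports, and the map
$R(Y)\rightarrow\cZ^1(Y)$ has the following properties.
\begin{enumerate}
\item The image of $b$ is a combination of simplices of effective
cocycles with supports in $|b|$.
\item Cycles lift to cycles. We use the same letter for a cycle and a
chosen lift.
\item $R(Y)_A\rightarrow\cZ^1(Y)_A$ is a quasi-isomorphism for compact
$A$, by passage to the colimit over $U\supset A$.
\end{enumerate}
By the first property, the join defines maps of complexes with
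supports from tensor products of such complexes, and of their
pull-backs, to $\cZ^t(Y)$.

\begin{proposition}\label{finite}
Let $Y$ be as in Lemma \ref{weightone}, and let
$p_1,\dots,p_j:Y\rightarrow\P^1$ be morphisms. The map
$$\iota:R(Y)[2j]\rightarrow R(Y)\otimes p_1^*R(\P^1)\otimes\cdots
\otimes p_j^*R(\P^1),\qquad c\mapsto c\otimes s\otimes\cdots\otimes s$$
induces a quasi-isomorphism on $(-)_F$ for every finite $F\subset Y$.
\end{proposition}

\begin{proof}
For a free complex $K$ and a finite set $A\neq\emptyset$, put
$K\{A\}=K/\sum_{y\in A}K^y$. Its basis consists of those $b$ with
$|b|\supset A$. The sequence
\begin{equation}\label{cech}
0\rightarrow K_F\rightarrow\bigoplus_{y\in F}K_y\rightarrow
\bigoplus_{A\subset F,\ \#A=2}K\{A\}\rightarrow\cdots\rightarrow
K\{F\}\rightarrow0
\end{equation}
is exact, because each $b$ with $|b|\cap F\neq\emptyset$ contributes
the augmented cochain complex of the simplex on $|b|\cap F$. For
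$K=R(Y)$ the first map is a quasi-isomorphism by Lemma
\ref{weightone}. By induction on $\#A$, the complex $R(Y)\{A\}$ is
therefore acyclic whenever $\#A\geq2$.

For any free $K'$ we have $(R(Y)\otimes K')\{A\}=R(Y)\{A\}\otimes
K'\{A\}$, which is again acyclic for $\#A\geq2$. So (\ref{cech}) shows
that $(R(Y)\otimes K')_F$ is quasi-isomorphic to $\bigoplus_{y\in
F}R(Y)_y\otimes K'_y$. This reduces the assertion to the case of one
point, where it follows from Lemma \ref{weightone} for $\P^1$.
\end{proof}

\subsection{Families of finite sets}
\begin{definition}
Let $T$ and $\cA\subset T\times Y$ be semi-algebraic sets. For a
simplex $\varphi$ of $C_*(T)$, let $A_\varphi$ be the closure in $Y$
of the union of the fibres $\cA_\tau$ over the image of $\varphi$. For
a complex with supports $K$, define
$$E(T,\cA;K):=\bigoplus_\varphi\Z\varphi\otimes K_{A_\varphi}.$$
\end{definition}

If $\varphi'$ is a face of $\varphi$, then $A_{\varphi'}\subset
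A_\varphi$. Hence $E(T,\cA;K)$ is a quotient complex of $C_*(T)\otimes
K$. It is functorial in $K$. A semi-algebraic map $f:T'\rightarrow T$
induces $E(T',f^*\cA;K)\rightarrow E(T,\cA;K)$, and an inclusion
$\cA'\subset\cA$ induces $E(T,\cA;K)\rightarrow E(T,\cA';K)$. We do
not assume that $\cA$ is closed; this is what allows $X$ to be
noncompact below.

\begin{proposition}\label{families}
A map $K\rightarrow K'$ of complexes with supports induces a
quasi-isomorphism $E(T,\cA;K)\rightarrow E(T,\cA;K')$ in each of the
following cases.
\begin{enumerate}
\item All fibres $\cA_\tau$ are finite, and $K_F\rightarrow K'_F$ is a
quasi-isomorphism for all finite $F$.
\item $\cA$ is the graph of a continuous map $g:S\rightarrow Y$ with
$S\subset T$ locally closed, and $K_y\rightarrow K'_y$ is a
quasi-isomorphism for all points $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to the mapping cone, we may assume that the complexes $K_F$,
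respectively $K_y$, are acyclic, and we must show that $E(T,\cA;K)$ is
acyclic. Let $\zeta=\sum\varphi\otimes c_\varphi$ be a cycle whose
simplices have dimension at most $m$. By induction it suffices to find
a homologous cycle whose simplices have dimension less than $m$. In
the first case the fibres of $\cA$ have at most $e_0$ points for some
$e_0$, since $\cA$ is semi-algebraic, and we put $e=2^{m+1}e_0$. In
the second case we put $e=1$. Call a set $\epsilon$-small if it is
covered by $e$ sets of diameter less than $\epsilon$.

If $\dim\varphi=m$, then $c_\varphi$ is a cycle of $K_{A_\varphi}$. It
bounds in $K_F$ for each set $F\subset A_\varphi$ of at most $e$
points, and hence it bounds on a neighborhood of $F$ in $A_\varphi$.
Apply the Lebesgue number lemma to the compact space $(A_\varphi)^e$.
We get $\epsilon>0$ such that $c_\varphi$ bounds in $K_A$ for every
$\epsilon$-small compact set $A\subset A_\varphi$. We take one
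$\epsilon$ for all these $\varphi$.

Glue the simplices of $\zeta$ and their faces to a compact polyhedron
$\Sigma$ mapping to $T$, and pull $\cA$ back to $\Sigma$. Partition
$Y$ into finitely many semi-algebraic pieces $Y'$ of diameter less
than $\epsilon$. Choose a semi-algebraic triangulation of $\Sigma$
which refines the second barycentric subdivision of its cells and is
compatible with all the sets $\{\tau:\cA_\tau\cap Y'\neq\emptyset\}$.
Subdivide it once barycentrically. We claim that $A_\Delta$ is
$\epsilon$-small for each new closed simplex $\Delta$.

In the first case, the fibres over one open simplex all meet the same
pieces, of which there are at most $e_0$, and $\Delta$ is a union of
fewer than $2^{m+1}$ open simplices. In the second case, write $S$
also for its preimage in $\Sigma$, and suppose that $\Delta$ meets
$S$. Because of the last subdivision, $\Delta\cap\overline{S}$ is a
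face of $\Delta$. Since $S$ is open in $\overline{S}$, the interior of
this face lies in $S$. It is dense in $\Delta\cap S$, and $g$ maps it
into one piece. The claim follows by continuity of $g$.

Let $sd$ be the subdivision operator defined by this triangulation on
the simplices of $\zeta$ and their faces. It is chain homotopic to the
inclusion, and both $sd(\varphi)$ and the homotopy are carried by the
image of $\varphi$. They therefore act on $E$, and $\zeta$ is
homologous to $\sum sd(\varphi)\otimes c_\varphi$. By the choice of
$\epsilon$, each term of this sum with an $m$-dimensional simplex has
the form $\Delta\otimes\partial c$. Subtracting the boundaries
$\pm\partial(\Delta\otimes c)$ removes these terms.
\end{proof}

\section{Comparison with singular cohomology}
We fix a locally closed embedding $X\subset\P^N$.

\subsection{Division by $s$}
\begin{proposition}\label{division}
If $t>n$, then $s:L^tH^k(X)\rightarrow L^{t+1}H^k(X)$ is an
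isomorphism for all $k$.
\end{proposition}

\begin{proof}
Let $M=\Mor(X,SP(Y_{t+1}))$ and $M_D=\coprod_{d\leq
D}\Mor(X,SP^d(Y_{t+1}))_D$. For each $D$ we first construct a
homomorphism
$$\rho:H_*(M_D)\rightarrow L^tH^*(X)\qquad\mbox{with}\qquad
s\cdot\rho(\Gamma)=\kappa(\Gamma).$$
Put $Y=Y_{t+1}\times\P^N$. For a cocycle $c$ on $Y$, write
$\alpha^*c(x)=\sum_{q\in\alpha(x)}c(q,x)$. This cocycle has empty
support if the support of $c$ misses the set
$$W_\alpha=\{(q,x):x\in X,\ q\in\alpha(x)\}\subset Y.$$
For $\alpha\in M_D$ the closures of the $W_\alpha$ have dimension at
most $n$ and bounded degree.

Let $L$ be very ample on $Y$. For $i=1,\dots,t-1$ in turn, represent
$h_i$ by a difference $\beta_i^+-\beta_i^-$ of forms with coefficients
in $h_i^*\cO(1)\otimes L^{m_i}$ and in $L^{m_i}$. We take $m_i$ large
and the coefficients $a_0$ general. Vanishing on a subvariety of
positive dimension imposes at least $m_i+1$ conditions on $a_0$,
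whereas subvarieties of bounded degree depend on a bounded number of
parameters. So at each step the supports of $\beta_i^{\pm}$ lower the
dimension of all remaining components of positive dimension,
simultaneously for all $\alpha\in M_D$. The degrees stay bounded by
B\'ezout's theorem. Let $\beta$ be the join of the
$\beta_i^+-\beta_i^-$, and let $B$ be the union of the supports of its
effective terms. Then $\beta$ represents $h_1\cdots h_{t-1}$. Since
$t-1\geq n$, the semi-algebraic set
$$\cA=\{(\alpha,w):w\in B\cap W_\alpha\}\subset M_D\times Y$$
has finite fibres over $M_D$.

Put $R'=h_{t+1}^*R(\P^1)$, and let $h\in R(\P^1)$ lift the identity of
$\P^1$. The formulas $\alpha^*(\beta\#c)$ and $\alpha^*(\beta\#c\#c')$
define chain maps
$$ev:E(M_D,\cA;R(Y))\rightarrow Z^t(X),\qquad
ev':E(M_D,\cA;R(Y)\otimes R')\rightarrow Z^{t+1}(X).$$
Indeed, if $b$ is a basis element and $|b|$ misses $A_\varphi$, then
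$B\cap|b|$ misses $W_\alpha$ for all $\alpha$ in the image of
$\varphi$. So $\varphi\otimes b$ goes to a chain of cocycles with
empty support. By Propositions \ref{finite} and \ref{families}(1), the
map $\iota(c)=c\otimes s$ is bijective on the homology of these two
$E$-complexes. Define
$$\rho(\Gamma):=ev\big(\iota^{-1}(\Gamma\otimes h_t\otimes h)\big).$$
Since $ev'\circ\iota=s\cdot ev$, we get
$s\cdot\rho(\Gamma)=\kappa(\Gamma)$. As $D$ is arbitrary, Lemma
\ref{kappa} shows that $s$ is surjective.

For injectivity we need two properties of $\rho$. If $f:T\rightarrow
M_D$ is semi-algebraic, then by naturality $\rho(f_*\Gamma)$ can be
computed in $E(T,f^*\cA;-)$. Suppose that $f$, $g$ and $f+g$ all take
values in $M_D$. Then $(f+g)^*\cA=f^*\cA\cup g^*\cA$. The maps of
$E$-complexes induced by the two inclusions commute with $\iota$, and
the evaluation for $f+g$ is the sum of those for $f$ and $g$. Hence
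\begin{equation}\label{additive}
\rho((f+g)_*\Gamma)=\rho(f_*\Gamma)+\rho(g_*\Gamma).
\end{equation}

Next let $\alpha:S^j\rightarrow\Mor(X,SP(Y_t))$ be semi-algebraic.
Define $f:S^j\times\P^1\rightarrow M$ by
$f(\tau,\theta)=\alpha_\tau\times\theta$, and put
$\Gamma=\gamma\times[\P^1]$. If $f$ takes values in $M_D$, we claim
that
\begin{equation}\label{inverse}
\rho(f_*\Gamma)=\kappa(\alpha_*\gamma).
\end{equation}
Let $E_1=E(\P^1,\mbox{diagonal};R(\P^1))$. By Proposition
\ref{families}(2), $H_2(E_1)$ is generated by $[\theta_0]\otimes s$,
where $\theta_0$ is a point. Evaluation $E_1\rightarrow Z^1(pt)$ sends
both this class and $[\P^1]\otimes h$ to $s$, so the two classes are
equal. The fibre of $f^*\cA$ over $(\tau,\theta)$ lies in
$h_{t+1}^{-1}(\theta)$. Therefore the product with $\gamma\otimes h_t$
is a well defined chain map $E_1\rightarrow
E(S^j\times\P^1,f^*\cA;R(Y)\otimes R')$. It follows that
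$\Gamma\otimes h_t\otimes h$ is homologous to
$\iota((\gamma\times[\theta_0])\otimes h_t)$. Applying
$ev\circ\iota^{-1}$ gives (\ref{inverse}).

Now suppose that $s\cdot a=0$. By Lemma \ref{kappa} we can write
$a=\kappa(\alpha_*\gamma)$ with $\alpha_*\gamma$ fixed by $e_t$. Then
$f_*\Gamma\in H_{j+2}(M^+)$ is fixed by $e_{t+1}$ and
$\kappa(f_*\Gamma)=s\cdot a=0$. By the same lemma, $f_*\Gamma=0$ in
$H_{j+2}(M^+)$. Choose a point $\tau_0\in S^j$ and put
$$f_1(\tau,\theta)=f(\tau,\theta_0),\qquad
f_2(\tau,\theta)=f(\tau_0,\theta),\qquad f_0=f(\tau_0,\theta_0).$$
As a map to the group completion, $f-f_1-f_2+f_0$ factors through
$S^j\wedge\P^1$, where it represents $f_*\Gamma=0$. The telescope then
gives a constant $c\in M$ such that $f+f_0+c$ and $f_1+f_2+c$ are
homotopic in $M$. Take $D$ so large that $M_D$ contains this homotopy
and all partial sums of these maps. The maps $f_0,f_1,f_2,c$ kill
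$\Gamma$. So (\ref{additive}) gives $\rho(f_*\Gamma)=0$, and $a=0$ by
(\ref{inverse}).
\end{proof}

\subsection{Cocycles supported at a point}
For $y\in\P^N$ and $v$ in the closed unit disc $\mathbb D\subset\C$,
let $G_{y,v}$ be the endomorphism of $\C^{N+1}$ which is
multiplication by $v$ on the line $y$ and the identity on its
orthogonal complement. Let $V=\C\oplus End(\C^{N+1})$ with $z=(1,0)$.
For $x\in\P^N$ put
$$\delta_{y,v}(x)=\P\{(\lambda,G)\in V:(\lambda G_{y,v}+G)x=0\}.$$
This is a linear subspace of codimension $N+1$, which depends
algebraically on $x$ and continuously on $(y,v)$. The support of the
cocycle $\delta_{y,v}$ is $\{y\}$ if $v=0$ and is empty otherwise.
Restricting to $X$ and taking the product with the fundamental chain
of $(\mathbb D,\partial\mathbb D)$, we get a homomorphism
$$\sigma:H_j(\P^N,\P^N-X)\rightarrow L^{N+1}H^{2N-j}(X).$$

\begin{lemma}\label{alexander}
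The composite $\Phi\circ\sigma$ is an isomorphism, and
$\sigma[\P^N]=\pm s^{N+1}$.
\end{lemma}

\begin{proof}
On the Grassmannian of linear subspaces of codimension $N+1$ in
$\P(V)$, the fundamental class of $Z^{N+1}(pt)$ restricts to the Thom
class of the submanifold of subspaces through $[z]$. Under $\delta$
this submanifold pulls back to the zero set of $G_{y,v}x$ in
$\P^N\times\P^N\times\mathbb D$. The zero set is $\{x=y,\ v=0\}$. It
is cut out transversally, since the derivative in $x$ spans $y^\perp$
and the derivative in $v$ spans $y$. So up to sign $\Phi\circ\sigma$
is the slant product with the Thom class of the diagonal, which is the
Alexander duality map.

This map is bijective for compact polyhedra in $\P^N$. Triangulate
$\P^N$ so that $X$ is a union of open simplices. In the barycentric
subdivision, let $X_0$ be the subcomplex spanned by the vertices in
$X$. The inclusions $X_0\subset X$ and $\P^N-X\subset\P^N-X_0$ are
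homotopy equivalences, so the map is bijective for $X$ also.

It is enough to prove the last assertion for $X=\P^N$. There it
follows from the first, because $L^{N+1}H^0(\P^N)=\Z s^{N+1}$ by
Theorem \ref{bundle}.
\end{proof}

\begin{proposition}\label{scanning}
Let $t\geq1$ and $a\in L^tH^k(X)$. Then $s^{N+1}a=s^t\sigma(\omega)$
for some $\omega\in H_{2N-k}(\P^N,\P^N-X)$.
\end{proposition}

\begin{proof}
Write $a=\kappa(\alpha_*\gamma)$ with
$\alpha:S^j\rightarrow\Mor(X,C)$ semi-algebraic and $C=SP^d(Y_t)$. If
$j=0$, we make the two degrees $d$ equal by adding copies of
$(\infty,\dots,\infty)$. Put $T=S^j\times\P^N$ and $S=S^j\times X$,
and define $g:S\rightarrow C$ by $g(\tau,y)=\alpha_\tau(y)$. Let
$\cA'\subset T\times C$ be the graph of $g$, and let
$$\cA=\{(\tau,y,q):y\in X,\ q\in\alpha_\tau(y)\}\subset T\times Y_t.$$
For a cocycle $c$ on $Y_t$, the support of
$\alpha_\tau^*c\,\#\,\delta_{y,v}$ is empty unless $v=0$ and the
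support of $c$ meets the finite set $\cA_{(\tau,y)}$. Letting $v$ run
over $\mathbb D$, we therefore get chain maps of degree two
$$ev:E(T,\cA;\cZ^i(Y_t))\rightarrow Z^{i+N+1}(X).$$
By Lemma \ref{alexander}, the cycle $(\gamma\times[\P^N])\otimes
(h_1\#\cdots\#h_t)$ evaluates to $\pm s^{N+1}a$. This cycle lifts to
the $E$-complex of $R(Y_t)\otimes h_2^*R(\P^1)\otimes\cdots\otimes
h_t^*R(\P^1)$. By Propositions \ref{finite} and \ref{families}(1), the
class of the lift lies in the image of $\iota$. Hence
$$s^{N+1}a=s^{t-1}ev(\eta)\qquad\mbox{for some }
\eta\in H_*(E(T,\cA;\cZ^1(Y_t))).$$

Define $tr:\cZ^1(Y_t)\rightarrow\cZ^1(C)$ by $tr(c)(\sum q_i)=\sum
c(q_i)$, so that $\alpha_\tau^*c=tr(c)\circ\alpha_\tau$. Each point of
$A'_\varphi$ is a zero-cycle lying in $A_\varphi$. So $tr$ induces a
map $E(T,\cA;\cZ^1(Y_t))\rightarrow E(T,\cA';\cZ^1(C))$, and $ev$
factors through it by the formula $(c\circ\alpha_\tau)\#\delta_{y,v}$.
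As a finite quotient of a product of projective lines, $C$ is normal
and has $H^1(C,\cO_C)=0$. By Lemma \ref{weightone} and Proposition
\ref{families}(2), multiplication by $s$ is a quasi-isomorphism
$$C_*(T,T-S)[2]=E(T,\cA';\Z[2])\longrightarrow E(T,\cA';\cZ^1(C)).$$
Thus $tr(\eta)=\eta'\otimes s$ with $\eta'\in H_*(T,T-S)$. Since $s$
is a family of constant cocycles, $ev(\eta)=s\cdot\sigma(\omega)$,
where $\omega$ is the projection of $\eta'$ to $(\P^N,\P^N-X)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal quasi-projective variety of dimension $n$. Then
$$\Phi:L^tH^k(X)\rightarrow H^k(X;\Z)$$
is an isomorphism for all $t>n$ and all $k\in\Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{alexander}, $\Phi$ is surjective in weight $N+1$. Since
$\Phi(s)=1$, Proposition \ref{division} shows that it is surjective in
every weight greater than $n$. Suppose that $t>n$ and $\Phi(a)=0$.
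Write $s^{N+1}a=s^t\sigma(\omega)$ by Proposition \ref{scanning}. Then
$\Phi\sigma(\omega)=0$, so $\omega=0$ by Lemma \ref{alexander}. Hence
$s^{N+1}a=0$, and $a=0$ by Proposition \ref{division}.
\end{proof}

\begin{corollary}
For $t>n$ the groups $L^tH^k(X)$ are finitely generated, vanish for
$k<0$, and depend only on the homotopy type of $X$. For $t\leq n$ the
kernel of $\Phi$ on $L^tH^k(X)$ is the kernel of $s^{n+1-t}$.
\end{corollary}

\section{Mayer-Vietoris sequence}
Theorem \ref{main} applies to all Zariski open subsets of $X$, so it
gives the following result.

\begin{corollary}
If $X=U\cup V$ is a Zariski open cover and $t>n$, there is a long
exact sequence
$$\cdots\rightarrow L^tH^k(X)\rightarrow L^tH^k(U)\oplus L^tH^k(V)
\rightarrow L^tH^k(U\cap V)\rightarrow L^tH^{k+1}(X)\rightarrow\cdots$$
\end{corollary}

We now show that a restriction on the weight is necessary. The
obstruction is a familiar one (compare \cite{BS}): a line bundle on a
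resolution of a surface may have degree zero on an exceptional curve
without being trivial on it.

\begin{example}\label{surface}
Let $C$ be an elliptic curve. Choose four distinct points with
$p_1+p_2\sim q_1+q_2$ and with $p_1-p_2$ of infinite order. Let
$\widetilde{S}$ be the blow-up of $C\times\P^1$ at the points
$(p_i,0)$ and $(q_i,\infty)$, with projection
$\pi:\widetilde{S}\rightarrow C$. The strict transforms $E_0,E_\infty$
of $C\times0$ and $C\times\infty$ have self-intersection $-2$. Write
$\pi^*p_i=F_i+G_i$ and $\pi^*q_i=F'_i+G'_i$, where $F_i,F'_i$ are the
exceptional curves. Let $B$ be a general fibre of
$\widetilde{S}\rightarrow\P^1$. Then
$$H:=E_0+E_\infty+\pi^*(p_1+p_2)\sim B+E_\infty+G_1+G_2
\sim B+E_0+G'_1+G'_2.$$
The curves $E_\infty\cup G_1\cup G_2$ and $E_0\cup G'_1\cup G'_2$ are
disjoint, so $|H|$ has no base points. The only irreducible curves on
which $H$ has degree zero are $E_0$ and $E_\infty$. Stein
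factorization therefore gives a normal projective surface $S$, in
which exactly these two curves are contracted, to points $x_0$ and
$x_\infty$.
\end{example}

\begin{theorem}
For all integers $1\leq t<n$ there are a normal projective variety $X$
of dimension $n$ and a Zariski open cover $X=U\cup V$ such that
$$L^tH^{2t}(X)\rightarrow L^tH^{2t}(U)\oplus L^tH^{2t}(V)\rightarrow
L^tH^{2t}(U\cap V)$$
is not exact, even with rational coefficients.
\end{theorem}

\begin{proof}
First let $n=2$ and $t=1$. Take $X=S$ from Example \ref{surface}, with
$U=S-\{x_0\}$ and $V=S-\{x_\infty\}$. The curves $F_i$ miss $E_\infty$
and the curves $G_i$ miss $E_0$. So we have classes
$$a=c_1(\cO(F_1-F_2))\in L^1H^2(U),\qquad
b=c_1(\cO(G_2-G_1))\in L^1H^2(V).$$
On $U\cap V$ their difference is the pull-back of
$c_1(\cO(p_1-p_2))$, which is zero in $L^1H^2(C)=\Z$.

Suppose that $(ma,mb)$ comes from $L^1H^2(S)$ for some $m\neq0$. Then
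it comes from a line bundle on $S$. Its pull-back $L$ to
$\widetilde{S}$ is trivial on $E_0$ and on $E_\infty$. Applying $\Phi$
on $U\cap V$, we see that in $H^2(\widetilde{S};\Z)$
$$c_1(L)=m(F_1-F_2)+m_0E_0+m_\infty E_\infty$$
for some integers $m_0,m_\infty$. Intersecting with $E_0$ and
$E_\infty$ gives $m_0=m_\infty=0$. Hence
$L=\cO(m(F_1-F_2))\otimes\pi^*L_0$ with $L_0\in Pic^0(C)$. Restriction
to $E_\infty$ shows that $L_0$ is trivial. Restriction to $E_0$ then
gives $m(p_1-p_2)\sim0$, a contradiction.

In general take $X=S\times\P^{n-2}$ with the induced cover and the
classes $a\xi^{t-1}$ and $b\xi^{t-1}$. Since $t-1\leq n-2$, Theorem
\ref{bundle} shows that the sequence for $S$ in weight one is a direct
summand of the sequence for $X$ in weight $t$.
\end{proof}

\end{document}
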